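\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{When is football a draw?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of football, two captains split $2m$ footballers with real-valued scores into two teams of size $m$. They take turns naming a footballer, Alice first, and the other captain decides where that footballer goes. Narayanan proved that Bob can always secure at least half of the total score. We determine the outcome whenever the scores are distinct: Bob wins, unless $m$ is even and the scores are symmetric about their mean, in which case the game is drawn. We also give sharp bounds on Bob's lead for arbitrary scores. The main step is a strict form of Narayanan's parity theorem for increasing families, in which we identify all of the exceptions.
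\end{abstract}

\maketitle

\section{Introduction}
Alice and Bob play \emph{football} on a board of real numbers $x_1\le\dots\le x_{2m}$ as follows. They take turns as \emph{picker}, with Alice going first. The picker offers an unallocated element, and the other player, the \emph{chooser}, allocates it to either of the two players. Once somebody holds $m$ elements, whatever is left goes to their opponent, and the larger total wins.

Answering a question of Eccles, Narayanan~\cite{Narayanan} proved that Bob can always avoid defeat. His theorem does not distinguish a win from a draw, even on the board $\{1,\dots,2m\}$ that motivated the question. We make this distinction on every board without repeated entries. Call a board \emph{symmetric} if $x_i+x_{2m+1-i}$ does not depend on $i$.

\begin{theorem}\label{thm:football}
Bob wins football on every board of $2m$ distinct numbers, unless $m$ is even and the board is symmetric, in which case the game is drawn.
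\end{theorem}

This follows from an estimate that holds on all boards. Bob's \emph{lead} $L$ is his total minus Alice's total under optimal play, so Narayanan's theorem says that $L\ge0$. Put
\[
\delta=\min_i\,(x_{i+1}-x_i)\qquad\text{and}\qquad\Delta=x_{2m}-x_1.
\]
To measure asymmetry, sort the sums $x_i+x_{2m+1-i}$ with $1\le i\le2\lfloor m/2\rfloor$, and let $\rho$ be the total of the larger half of this list minus the total of the smaller half.

\begin{theorem}\label{thm:lead}
On every board of $2m$ real numbers,
\begin{enumerate}[(i)]
\item if $m$ is even, then $\min\{\delta,\rho\}\le L\le\min\{\Delta,\rho\}$, and
\item if $m$ is odd, then $\delta\le L\le\min\{\Delta,\rho+x_{m+1}-x_m\}$.
\end{enumerate}
\end{theorem}

Each of the four bounds is attained for every $m$ of the relevant parity. For even $m$, we get $L=\rho$ whenever $\rho\le\delta$. For odd $m$, we get $L=\delta$ on an arithmetic progression. On the board $0,\dots,0,1$, the lead is $\pm1$ and nonnegative, so $L=\Delta$. In particular, the board $\{1,\dots,2m\}$ is drawn for even $m$, and is won by Bob by exactly one point for odd $m$. Part~(ii) also shows that Theorem~\ref{thm:football} needs distinctness: for odd $m$, a board with $\rho=0$ and $x_m=x_{m+1}$, such as $0,1,2,2,5,6$, is drawn.

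The only other work on this game that we know of is by Dey~\cite{Dey}, who removes the restriction on team sizes and compares averages. He shows that the parity of the board decides which player can avoid defeat, and that this player wins unless the entries of odd multiplicity are symmetric about the mean. His greedy strategy relies on there being room in both teams throughout, so it does not apply to football.

As in~\cite{Narayanan}, we have to work with teams of unequal sizes and with general monotone objectives. Given $\cF\subset\binom{[n]}k$, play with the same rules on the board $[n]=\{1,\dots,n\}$, except that one player, the \emph{protagonist}, has room for $k$ elements, while the other, the \emph{antagonist}, has room for $n-k$. A player \emph{wins their $\cF$-game} if, as protagonist, they can ensure that their final set is in $\cF$. Alice picks first whichever part she plays.

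For $k$-sets $A$ and $B$, write $A\preceq B$ if, for each $i$, the $i$th smallest element of $A$ is at most that of $B$. A family is \emph{increasing} if it is an up-set in this order. Call the player who picks when an odd number of elements remain the \emph{stronger} player, and the other the \emph{weaker} player; thus Bob is the stronger player when $n$ is even, and Alice is when $n$ is odd. Narayanan's parity theorem~\cite[Theorem~1.2]{Narayanan} states that if $\cF$ is increasing and the weaker player wins their $\cF$-game, then so does the stronger player.

Our main result says that the stronger player can do strictly better, apart from one explicit class of exceptions. Let $\cF^\circ$ be obtained from $\cF$ by deleting all of its $\preceq$-minimal members. Call a subset of $[n]$ \emph{symmetric} if it is invariant under $i\mapsto n+1-i$. We say that $\cF$ is \emph{critical} if symmetric $k$-sets exist and every one of them is a minimal member of $\cF$.

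\begin{theorem}\label{thm:strict}
Let $n\ge k\ge0$, and let $\cF\subset\binom{[n]}k$ be increasing.
\begin{enumerate}[(i)]
\item If $\cF$ is not critical and the weaker player wins their $\cF$-game, then the stronger player wins their $\cF^\circ$-game.
\item If $\cF$ is critical, then both players win their $\cF$-games, and neither wins their $\cF^\circ$-game.
\end{enumerate}
\end{theorem}

Since $\cF^\circ\subset\cF$, this contains the parity theorem. Our proof is self-contained, but it builds on Narayanan's method: the use of sections, and the idea of strengthening the induction by examining the middle of the board, are both his. The difficulty in tracking equality is that it need not obviously survive a move. We deal with this by showing that the stronger player can make the final position symmetric outside a short central window, while retaining some control over what happens inside it.

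The parity theorem fails for arbitrary families, and Narayanan asks what can be said without monotonicity. The argument behind the bound $L\le\Delta$ shows that the two players are never more than one exchange apart.

\begin{theorem}\label{thm:swap}
Let $\cF\subset\binom{[n]}k$ be arbitrary. If one player wins their $\cF$-game, then the other, as protagonist, can obtain a $k$-set $A$ with $|A\setminus B|\le1$ for some $B\in\cF$.
\end{theorem}

In Section~\ref{s:values}, we describe the strategies that we need and formulate a statement suitable for induction. We prove this statement, and with it Theorem~\ref{thm:strict}, in Section~\ref{s:proof}. The remaining theorems are proved in Section~\ref{s:lead}, and Section~\ref{s:open} records what is left open.

\section{Values and forcing}\label{s:values}
We identify the protagonist's final set with its indicator word in $\{0,1\}^n$. A word has \emph{type} $(k,\ell)$ if it has $k$ ones and $\ell$ zeros, and we always write $n=k+\ell$. A type is \emph{terminal} if $k=0$ or $\ell=0$. In this language, $w\preceq w'$ means that $w'$ is obtained from $w$ by moving ones to the right.

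We write $\tilde w$ for the reverse of $w$, and $\eps$ for the empty word. Symmetric sets correspond to palindromes, which exist unless $k$ and $\ell$ are both odd. For odd $n$, the central letter of a palindrome has the same parity as $k$.

\subsection*{Payoffs}
A \emph{payoff} is a real function $f$ on the words of some type. It is \emph{increasing} if $w\prec w'$ implies $f(w)\le f(w')$, and \emph{strictly increasing} if it implies $f(w)<f(w')$. In an expression such as $f(u01\tilde u)$, the word $u$ ranges over those words for which the argument has the correct type.

For $x\in[n]$ and a letter $\sigma$ that occurs in the type, the \emph{section} $f_x^\sigma$ is the payoff on words of length $n-1$ that inserts $\sigma$ at position $x$ and then applies $f$. Similarly, $f_{x,y}^{\sigma,\tau}$ is obtained by fixing the letters $\sigma$ and $\tau$ at positions $x$ and $y$ of the original board. It is a section of both $f_x^\sigma$ and $f_y^\tau$.

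Suppose that the protagonist maximises $f$ and the antagonist minimises it. Let $S(f)$ be the value of this game when the protagonist is the stronger player, and $W(f)$ its value when the protagonist is the weaker player. For a terminal type, both are equal to the only value of $f$. Otherwise, for $V\in\{S,W\}$, we have
\begin{equation}\label{eq:rec}
V(f)=\begin{cases}
\max_x\min_\sigma V(f_x^\sigma)&\text{if the protagonist picks,}\\
\min_x\max_\sigma V(f_x^\sigma)&\text{if the protagonist chooses.}
\end{cases}
\end{equation}
The protagonist picks if $V=S$ and $n$ is odd, or if $V=W$ and $n$ is even, and chooses otherwise.

\subsection*{Monotonicity and symmetry}
If $f\le g$ pointwise, then $V(f)\le V(g)$, and if $f<g$ pointwise, then $V(f)<V(g)$. Sections of (strictly) increasing payoffs are (strictly) increasing. Moreover, if $f$ is increasing and $x\le y$, then
\begin{equation}\label{eq:mono}
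f_x^1\le f_y^1\qquad\text{and}\qquad f_x^0\ge f_y^0.
\end{equation}

We use two symmetries, both of which preserve (strict) monotonicity. The \emph{reflection} of $f$ is $f^{\mathrm r}(w)=-f(\tilde w)$. The \emph{dual} of $f$ is $f^*(w)=f(w^*)$, where $w^*$ is obtained from $\tilde w$ by exchanging zeros and ones. Induction using~\eqref{eq:rec} gives
\[
S(f^{\mathrm r})=-W(f),\qquad W(f^{\mathrm r})=-S(f),\qquad V(f^*)=V(f).
\]
Note that $(f^*)_x^\sigma=(f_{n+1-x}^{1-\sigma})^*$, and that $w\mapsto w^*$ preserves palindromes.

\subsection*{Forcing}
A word $z$ \emph{fits} a type if some word of that type has the form $uz\tilde u$. Equivalently, $k$ and $\ell$ exceed the numbers of ones and zeros in $z$, respectively, by nonnegative even integers. We say that $V\in\{S,W\}$ \emph{forces} $z$ if
\[
V(f)\ge\min_u f(uz\tilde u)
\]
for every increasing payoff $f$ whose type $z$ fits. The next lemma elaborates on the pairing of $i$ with $n+1-i$, which is mentioned in~\cite{Narayanan} as a strategy for Bob on the board $\{1,\dots,2m\}$.

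\begin{lemma}\label{lem:force}
The value $W$ forces each of $\eps$, $0$, $1$ and $10$. The value $S$ forces each of $\eps$, $0$, $1$, $00$, $01$, $11$, $010$, $101$, $0110$, $1101$ and $11010$.
\end{lemma}

\begin{proof}
We prove all of these assertions together by induction on $n$. A terminal type has only one word, so let $f$ be an increasing payoff of a nonterminal type that $z$ fits, and put $\mu=\min_uf(uz\tilde u)$. The following table assigns to $V$ and $z$ two words $z_0$ and $z_1$, where one occurrence of the letter $\sigma$ is underlined in $z_\sigma$.
\[
\begin{array}{c|c|c|c|c}
V&z&\text{protagonist}&z_0&z_1\\\hline
W&\eps&\text{picks}&\ul00&\ul11\\
W&10&\text{picks}&\ul01&\ul10\\
W&0&\text{chooses}&\ul0&10\ul1\\
W&1&\text{chooses}&\ul010&\ul1\\\hline
S&01&\text{chooses}&\ul01&0\ul1\\
S&\eps,\ 11,\ 0110&\text{chooses}&\ul0101&0\ul110\\
S&00&\text{chooses}&10\ul01&010\ul1\\
S&1101&\text{chooses}&\ul011010&\ul1101\\
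S&0,\ 101&\text{picks}&\ul011&\ul101\\
S&1,\ 010&\text{picks}&01\ul0&00\ul1\\
S&11010&\text{picks}&11\ul001&01\ul110
\end{array}
\]
Place $z_\sigma$ at the centre of the board, and let $p_\sigma$ be the position of its underlined letter. Four properties can be read off from each row.
\begin{enumerate}[(a)]
\item Each $z_\sigma$ satisfies $z_\sigma\succeq tz\tilde t$ for some possibly empty word $t$.
\item Deleting the underlined letter from $z_\sigma$ leaves a word $z'_\sigma$ that is listed for the same $V$.
\item We have $p_1=p_0$ if the protagonist picks, and $p_1=p_0+1$ if the protagonist chooses.
\item Both $z_0$ and $z_1$ fit the type of $f$, unless $z=1101$ and $\ell=1$. Here we use the fact that each of $k$ and $\ell$, if even, is at least $2$.
\end{enumerate}

Leave aside the exception in~(d) for the moment. Then $z'_\sigma$ fits the type of $f_{p_\sigma}^\sigma$, so the induction hypothesis, (b) and~(a) give
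\[
V(f_{p_\sigma}^\sigma)\ge\min_uf_{p_\sigma}^\sigma(uz'_\sigma\tilde u)=\min_uf(uz_\sigma\tilde u)\ge\mu
\]
for both $\sigma$. A protagonist who picks offers $p_0$. A protagonist who chooses rejects an offer $x\le p_0$ and accepts an offer $x\ge p_1$. In either case, $V(f)\ge\mu$ by~(c), \eqref{eq:rec} and~\eqref{eq:mono}.

In the exceptional case, the only word of the form $u1101\tilde u$ lies below the only word of the form $u01\tilde u$, so the assertion follows from the one for $z=01$.
\end{proof}

Applying the lemma to $f^{\mathrm r}$ gives upper bounds. If $f$ is increasing and $z$ fits its type, then
\begin{equation}\label{eq:upper}
\begin{aligned}
W(f)&\le\max_uf(u\tilde z\tilde u)&&\text{if $S$ forces $z$, and}\\
S(f)&\le\max_uf(u\tilde z\tilde u)&&\text{if $W$ forces $z$.}
\end{aligned}
\end{equation}
In particular, if the type contains palindromes, then for both $V\in\{S,W\}$,
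\begin{equation}\label{eq:pal}
\min_pf(p)\le V(f)\le\max_pf(p),
\end{equation}
where $p$ ranges over those palindromes.

\subsection*{Flatness}
A payoff is \emph{$\theta$-flat} if its type contains a palindrome and it takes the value $\theta$ on every palindrome. By~\eqref{eq:pal}, an increasing $\theta$-flat payoff has $S(f)=W(f)=\theta$. We wish to prove the converse for strictly increasing payoffs.

The converse does not lend itself to induction directly. On an odd board, the weaker player's good response to an offer as protagonist may differ from their good response as antagonist, and then we have no section on which $S$ and $W$ are known to agree. We therefore also describe the cases of equality in a version of Narayanan's central-move theorem~\cite[Theorem~2.1]{Narayanan}.

\begin{theorem}\label{thm:flat}
Let $f$ be a strictly increasing payoff of type $(k,\ell)$, let $c=\lceil n/2\rceil$, and let $\theta\le W(f)$.
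\begin{enumerate}[(i)]
\item If $k\ge1$ and $S(f_c^1)\le\theta$, then $f_c^1$ is $\theta$-flat.
\item If $S(f)\le\theta$, then $f$ is $\theta$-flat.
\end{enumerate}
\end{theorem}

By duality, (i) is equivalent to the same statement with $\ell\ge1$ and with $f_{n+1-c}^0$ in place of $f_c^1$. Also, a payoff cannot be $\theta$-flat for two values of $\theta$. Hence, on boards of any size for which~(i) is known, strictly increasing payoffs satisfy
\begin{equation}\label{eq:central}
W(f)\le S(f_c^1)\qquad\text{and}\qquad W(f)\le S(f_{n+1-c}^0)
\end{equation}
whenever these sections are defined.

\section{Proof of the main result}\label{s:proof}
We first isolate a consequence of part~(i) of Theorem~\ref{thm:flat} that will be used twice.

\begin{claim}\label{cl:slide}
Suppose that Theorem~\ref{thm:flat}(i) holds on boards of size $2m$. Let $g$ be a strictly increasing payoff of type $(j,2m-j)$, with $j\ge1$, such that $S(g_{m+1}^1)\le\theta\le W(g)$. Then $j$ is even, and $g(u11\tilde u)=\theta$ for all $u$.
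\end{claim}

\begin{proof}
By~\eqref{eq:mono}, we have $S(g_m^1)\le\theta$, so $g_m^1$ is $\theta$-flat. If $j$ were odd, the palindromes in its domain would be the words $u0\tilde u$. We would then have
\[
g_{m+1}^1(u0\tilde u)=g(u01\tilde u)>g(u10\tilde u)=\theta
\]
for all $u$, and~\eqref{eq:pal} would give $S(g_{m+1}^1)>\theta$. So $j$ is even, and $g(u11\tilde u)=g_m^1(u1\tilde u)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We use induction on $n$, proving~(i) and then deducing~(ii) for the same $n$. Both parts are trivial for terminal types, whose only word is a palindrome, so assume that $k,\ell\ge1$.

\medskip\noindent\textbf{Reductions for part (i).}
Suppose that $S(f_c^1)\le\theta\le W(f)$. If $k=1$, then $f_c^1$ is terminal, with value $f(e)$, where $e$ is the word whose only one is at position $c$. Applying~\eqref{eq:upper} with $z=1$ for odd $n$, and with $z=01$ for even $n$, gives $W(f)\le f(e)$. Thus $f(e)=\theta$, as required.

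Now let $k\ge2$, so that $f_c^1$ is nonterminal. If $W(f_c^1)\ge\theta$, then $f_c^1$ is $\theta$-flat by part~(ii) for $n-1$. We therefore assume that
\begin{equation}\label{eq:assume}
W(f_c^1)<\theta,
\end{equation}
and derive a contradiction in each parity.

\medskip\noindent\textbf{Part (i) on even boards.}
Let $n=2m$, so that $c=m$. By~\eqref{eq:rec}, there is an $a$ for which $W(f_a^0)\ge\theta$ and $W(f_a^1)\ge\theta$. By~\eqref{eq:mono} and~\eqref{eq:assume}, we have $a\ge m+1$.

The protagonist picks in the game defining $S(f_m^1)$ and may offer $a$, so $S(f_{m,a}^{1,\sigma})\le\theta$ for some $\sigma$. Since $m$ is the middle position for $f_a^\sigma$, part~(i) for $n-1$ shows that $f_{m,a}^{1,\sigma}$ is $\theta$-flat. A palindrome of even length has an even number of ones, so $k-1-\sigma$ is even, and
\begin{equation}\label{eq:even}
f_a^\sigma(u1\tilde u)=\theta\qquad\text{for all }u.
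\end{equation}

First, suppose that $\sigma=0$ or $a=m+1$. In both cases, $f_{m+1}^\sigma\ge f_a^\sigma$. The palindromes in the domain of $f_m^1$ are the words $u\sigma\tilde u$, and
\[
f_m^1(u\sigma\tilde u)=f(u1\sigma\tilde u)=f_{m+1}^\sigma(u1\tilde u)\ge\theta.
\]
Now~\eqref{eq:pal} contradicts~\eqref{eq:assume}.

Next, suppose that $\sigma=1$ and $a\ge m+2$. Then $k$ and $\ell$ are even, so $101$ fits the type $(k,\ell-1)$. By~\eqref{eq:mono} and~\eqref{eq:upper}, there is a $u$ with
\[
\theta\le W(f_a^0)\le W(f_{m+2}^0)\le f_{m+2}^0(u101\tilde u)=f(u1010\tilde u).
\]
However, \eqref{eq:mono} and~\eqref{eq:even} give
\[
f(u1010\tilde u)<f(u0110\tilde u)=f_{m+1}^1(u010\tilde u)\le f_a^1(u010\tilde u)=\theta,
\]
which is again a contradiction.

\medskip\noindent\textbf{Part (i) on odd boards.}
Let $n=2m+1$, so that $c=m+1$. We write $f^{[\alpha\beta\gamma]}$ for the payoff obtained by fixing the letters $\alpha,\beta,\gamma$ at positions $c-1,c,c+1$, where a star indicates that a position is left free. For example, $f^{[*0*]}=f_c^0$.

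Since $W(f)\ge\theta$, the recursion~\eqref{eq:rec} tells us that
\begin{equation}\label{eq:response}
\max\{W(f_x^0),W(f_x^1)\}\ge\theta\qquad\text{for all }x\in[n].
\end{equation}
In particular, $W(f^{[*0*]})\ge\theta$ by~\eqref{eq:assume}. Since $S(f_c^1)\le\theta$, there is also a $y\ne c$ with
\begin{equation}\label{eq:offer}
S(f_{c,y}^{1,0})\le\theta\qquad\text{and}\qquad S(f_{c,y}^{1,1})\le\theta.
\end{equation}
We rule out each possible position of $y$ in turn.

If $y<c$, then~\eqref{eq:central} for $n-1$, strict monotonicity and~\eqref{eq:mono} give
\[
\theta\le W(f^{[*0*]})\le S(f^{[10*]})<S(f^{[01*]})\le S(f_{c,y}^{1,0})\le\theta,
\]
which is impossible.

Hence $y>c$. Use~\eqref{eq:response} to choose $\sigma$ with $W(f_y^\sigma)\ge\theta$. By~\eqref{eq:offer}, Claim~\ref{cl:slide} applies to $g=f_y^\sigma$. It shows that $k-\sigma$ is even and that $f_y^\sigma(u11\tilde u)=\theta$ for all $u$.

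Suppose that $\sigma=0$. The palindromes in the domain of $f_{c,y}^{1,1}$ are then the words $u0\tilde u$, and
\[
f_{c,y}^{1,1}(u0\tilde u)=f_y^1(u01\tilde u)>f_y^0(u11\tilde u)=\theta,
\]
where the inequality comes from moving a one from position $c-1$ to position $y$. By~\eqref{eq:pal}, this contradicts~\eqref{eq:offer}.

Thus $\sigma=1$, so $k\ge3$ is odd and $\ell\ge2$ is even. For the rest of the odd case, let $v$ range over the words with $(k-3)/2$ ones and $(\ell-2)/2$ zeros. Taking $u=v0$ above, we have
\begin{equation}\label{eq:odd}
f_y^1(v0110\tilde v)=\theta\qquad\text{for all }v.
\end{equation}

Suppose that $y\ge c+2$. By~\eqref{eq:mono} and~\eqref{eq:odd}, we have
\[
f(v01101\tilde v)=f_{c+2}^1(v0110\tilde v)\le\theta
\]
for all $v$. Both $01110$ and $10101$ lie strictly below $01101$. Applying~\eqref{eq:upper} with $z=0110$ and with $z=1101$, we obtain
\begin{align*}
W(f_{c+1}^1)&\le\max_vf_{c+1}^1(v0110\tilde v)=\max_vf(v01110\tilde v)<\theta,\\
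W(f_{c+1}^0)&\le\max_vf_{c+1}^0(v1011\tilde v)=\max_vf(v10101\tilde v)<\theta.
\end{align*}
This contradicts~\eqref{eq:response} for $x=c+1$.

The remaining possibility is $y=c+1$. Here~\eqref{eq:odd} says that $f(v01110\tilde v)=\theta$ for all $v$. As $S$ forces $01$, it follows that
\[
S(f^{[110]})\ge\min_vf^{[110]}(v01\tilde v)=\min_vf(v01101\tilde v)>\theta.
\]
By~\eqref{eq:offer}, we have $S(f^{[*10]})\le\theta$. This game is nonterminal and the protagonist, who picks, may offer $c-1$. So one of $S(f^{[110]})$ and $S(f^{[010]})$ is at most $\theta$, and it must be the latter. Consequently,
\begin{equation}\label{eq:last}
S(f^{[100]})<S(f^{[010]})\le\theta.
\end{equation}

On the other hand, $W(f^{[*0*]})\ge\theta$, and this is also a nonterminal game in which the protagonist picks. Let $a\ne c$ be an optimal offer in it. If $a<c$, then~\eqref{eq:mono} gives $W(f^{[10*]})\ge\theta$, and $c+1$ is the middle of the remaining positions. If $a>c$, then~\eqref{eq:mono} gives $W(f^{[*00]})\ge\theta$, and $c-1$ is the middle of the remaining positions. In either case, \eqref{eq:central} for $n-2$ yields $S(f^{[100]})\ge\theta$, contradicting~\eqref{eq:last}. This proves~(i).

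\medskip\noindent\textbf{Part (ii).}
Suppose that $S(f)\le\theta\le W(f)$. If $n$ is odd, then~\eqref{eq:rec} gives $S(f_c^\sigma)\le\theta$ for some $\sigma$. By~(i) or its dual, $f_c^\sigma$ is $\theta$-flat. Hence $k-\sigma$ is even, so every palindrome of type $(k,\ell)$ has central letter $\sigma$, and $f$ is $\theta$-flat.

If $n=2m$, then there is a $y$ with $S(f_y^0)\le\theta$ and $S(f_y^1)\le\theta$. Replacing $f$ by $f^*$ if necessary, we may assume that $y\ge m+1$. Then $S(f_{m+1}^1)\le\theta$ by~\eqref{eq:mono}. By Claim~\ref{cl:slide}, $k$ and $\ell$ are even, and $f(u11\tilde u)=\theta$ for all $u$. If $y\ge m+2$, then, since $S$ forces $010$,
\[
S(f_y^1)\ge S(f_{m+2}^1)\ge\min_uf(u0101\tilde u)>\min_uf(u0110\tilde u)=\theta,
\]
which is false. So $y=m+1$, and the dual of~(i) shows that $f_{m+1}^0$ is $\theta$-flat. That is, $f(u00\tilde u)=\theta$ for all $u$. We have now accounted for every palindrome, so $f$ is $\theta$-flat, and the induction is complete.
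\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $r(A)$ be the sum of the elements of $A$, and define
\[
f(A)=\begin{cases}
r(A)+1&\text{if }A\in\cF^\circ,\\
0&\text{if }A\in\cF\setminus\cF^\circ,\\
r(A)-n^2-1&\text{if }A\notin\cF.
\end{cases}
\]
Both $\cF$ and $\cF^\circ$ are increasing, and $\cF\setminus\cF^\circ$ is an antichain, so $f$ is strictly increasing. We have $\cF=\{f\ge0\}$ and $\cF^\circ=\{f>0\}$, and $\cF$ is critical exactly when $f$ is $0$-flat.

If the weaker player wins their $\cF$-game and the stronger player does not win their $\cF^\circ$-game, then $S(f)\le0\le W(f)$. By Theorem~\ref{thm:flat}, $\cF$ is then critical, which proves~(i). If $\cF$ is critical, then $S(f)=W(f)=0$ by~\eqref{eq:pal}, which proves~(ii).
\end{proof}

\section{The size of the lead}\label{s:lead}
To limit the stronger player's advantage, we let either player imitate the other on a board with one element fewer. This requires no monotonicity.

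\begin{lemma}\label{lem:lip}
Let $R\ge0$, and let $f$ be a payoff such that $|f(w)-f(w')|\le R$ whenever $w$ and $w'$ differ in exactly two positions. Then $|S(f)-W(f)|\le R$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be $S$ and $W$ in either order. The hypothesis passes to sections, and we show by induction on $n$ that
\[
U(f)\le V(f)+R\qquad\text{and}\qquad U(g)\le V(f)+R
\]
for every section $g$ of $f$. This is trivial if $f$ is terminal, so assume that it is not. By~\eqref{eq:rec}, $U(f)=U(g)$ for some section $g$, so it suffices to prove the second inequality.

Let $g=f_x^\sigma$. If $g$ is terminal, then the letter $\sigma$ occurs just once in the type of $f$. Any two values of $f$ then differ by at most $R$, and we are done. Otherwise, the induction hypothesis gives
\[
U(f_{x,y}^{\sigma,\tau})\le V(f_y^\tau)+R
\]
for all $y\ne x$ and both $\tau$. The protagonist has the same role in the games defining $U(g)$ and $V(f)$. If this role is picker, then~\eqref{eq:rec} gives $U(g)\le V(f)+R$ at once. If it is chooser, then we get $U(g)\le\max_\tau V(f_y^\tau)+R$ for all $y\ne x$. The same bound holds for $y=x$, since $U(g)\le V(g)+R$ by induction. Taking the minimum over $y$ finishes the proof.
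\end{proof}

Theorem~\ref{thm:swap} follows by applying the lemma with $R=1$ to the payoff $f(A)=-\min_{B\in\cF}|A\setminus B|$.

\begin{proof}[Proof of Theorems~\ref{thm:lead} and~\ref{thm:football}]
The payoff $f(A)=\sum_{i\in A}x_i$ of type $(m,m)$ is increasing. Under optimal play, Bob's total is $S(f)$ and Alice's is $W(f)$. Writing $T=\sum_ix_i$, we have
\[
L=S(f)-W(f)=T-2W(f).
\]
Lemma~\ref{lem:lip} gives $L\le\Delta$.

If $m$ is even, then the symmetric $m$-sets are the unions of $m/2$ of the pairs $\{i,2m+1-i\}$. The least value of $f$ on such a set is $(T-\rho)/2$, so $L\le\rho$ by~\eqref{eq:pal}. If $m$ is odd, then, since $W$ forces $10$,
\[
W(f)\ge\min_uf(u10\tilde u)=x_m+\frac{T-x_m-x_{m+1}-\rho}2,
\]
so $L\le\rho+x_{m+1}-x_m$.

For the lower bounds, consider the increasing family $\cF=\{A:f(A)\ge W(f)\}$. Alice, who is the weaker player, wins her $\cF$-game. If $\cF$ is not critical, then Bob wins his $\cF^\circ$-game by Theorem~\ref{thm:strict}. Every member of $\cF^\circ$ lies strictly above some member of $\cF$, and so has sum at least $W(f)+\delta$. Hence $L\ge\delta$. If $\cF$ is critical, then $m$ is even and every symmetric $m$-set belongs to $\cF$. Hence $W(f)\le(T-\rho)/2$, that is, $L\ge\rho$. This proves Theorem~\ref{thm:lead}.

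Finally, distinct entries give $\delta>0$, and for even $m$, we have $\rho=0$ exactly when the board is symmetric. Theorem~\ref{thm:football} follows.
\end{proof}

\section{Conclusion}\label{s:open}
We have not determined the outcome of football on all boards with repeated entries. Theorem~\ref{thm:lead} applies to them, but its lower bounds then reduce to $L\ge0$. The obstacle is that our induction draws its information from strict comparisons near the middle of the board, and a long run of equal entries there makes these comparisons uninformative.

Theorem~\ref{thm:football} and Dey's result~\cite{Dey} suggest the following question. On a drawn board, must the numbers that occur an odd number of times form a set that is symmetric about some point and has size divisible by four?

There is also an algorithmic gap. The table in Lemma~\ref{lem:force} gives Alice an explicit strategy on every drawn board of distinct numbers, but our proof gives no efficient strategy for Bob on the other boards. Can he find winning moves in polynomial time?

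\begin{thebibliography}{9}
\bibitem{Dey}
H.~K. Dey, \emph{How to pick your team with no size restriction}, preprint, arXiv:2606.30076 (2026).

\bibitem{Narayanan}
B.~Narayanan, \emph{How to pick your football team}, preprint, arXiv:2605.04034 (2026).
\end{thebibliography}

\end{document}
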